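# Arbitrary triangular gaps in the 90° wedge with mixed boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu found the asymptotic correlation of one left-pointing triangular gap of side two in a 90° wedge with one zig-zag side and one free side. We find it for any number of triangular gaps, of any sizes (odd or even) and both orientations, with a power-saving error term. This proves Ciucu's heat flow conjecture for all triangular gaps in this wedge.

## 1. The result

Let $D_n$ be the region $D_{n,n,0}$ of [1]. Its bottom is a horizontal zig-zag of $2n+1$ edges, starting upward at the west corner. Its western and northwestern sides have lengths $n$ and $2n+1$. Its vertical eastern side is free: lozenges may protrude halfway across it. Let $M_f$ denote the number of lozenge tilings.

Give coordinates $(t,s)$ to the point at distance $\sqrt3t/2$ to the left of the free side and at height $s/2$ above the lowest points of the zig-zag. Put
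$$z=\frac{\sqrt3\,t+is}{2},\qquad S(\xi,\eta)=\frac{\eta-\xi}{\eta+\xi}.$$
In the coordinate $z$, the wedge is the first quadrant.

A *gap of charge* $q$ is a lattice triangle of side $|q|$, pointing left if $q>0$ and right if $q<0$. (This sign is opposite to that of [1].) For disjoint gaps $\Delta_1,\dots,\Delta_k$ not touching the free side, let
$$\omega=\lim_{n\to\infty}\frac{M_f(D_n\setminus(\Delta_1\cup\dots\cup\Delta_k))}{M_f(D_n)}.$$
Let $q_j$ be the charge of $\Delta_j$, and $z_j$ any point of $\Delta_j$. With $\mathsf G$ the Barnes function, define
$$E=\prod_j\left|\frac{z_j-\bar z_j}{2z_j(z_j+\bar z_j)}\right|^{q_j^2/4}\prod_{i<j}\bigl|S(z_i,z_j)S(z_i,\bar z_j)\bigr|^{q_iq_j/2},\qquad
C_q=\frac{3^{q(q-2)/8}\,\mathsf G(1+|q|/2)^2}{(2\pi)^{|q|/2}}.$$

**Theorem 1.** *The limit $\omega$ exists. There are positive constants $\kappa_0=1,\kappa_1,\kappa_2,\dots$ with the following property. Fix nonzero integers $q_1,\dots,q_k$, of which $\ell$ are odd. Fix a compact set $\mathcal C$ of $k$-tuples of distinct points in the open first quadrant. Then, as $R\to\infty$, uniformly for $(z_1,\dots,z_k)\in R\mathcal C$,*
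$$\omega=\kappa_\ell\,C_{q_1}\cdots C_{q_k}\,E\,\bigl(1+O(R^{-1/2})\bigr).$$
*If all sides are even, the error is $O(R^{-1})$.*

Place charge $q_j$ at $z_j,\bar z_j$ and charge $-q_j$ at $-z_j,-\bar z_j$. Then $E$ is the fourth root of the Coulomb product $\prod d^{\,qq'/2}$ over all pairs of these $4k$ charges. This is the signed method of images by which [1, §8] evaluates $\exp(-\text{heat energy})$.

Ciucu's Conjecture 8.1 concerns the ratio of correlations for two placements of the same gaps, so all constants cancel. Theorem 1 therefore **proves that conjecture in the wedge for every finite family of triangular gaps**. As in [1], the wedge is understood as the limit of the regions $D_n$.

### Previous results

- For interior gaps in this wedge, the best result I know is [1, Theorem 2.1]. It treats $k=1$, $q_1=2$, along rays with rational parameter, without an error term. An extension to several left-pointing gaps of side two is announced there without proof. The later paper [2] treats a dent at the corner.
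- In a half-plane with free boundary, Ciucu and Krattenthaler [3] treated one left-pointing gap of side two. Gilmore treated the opposite orientation [4] and collinear left-pointing gaps of even sides [5].
- Ciucu treated gaps of side two near a zig-zag line [6], and triangles of even sides in the bulk [7].
- Odd gaps on this lattice have been treated in special symmetric bulk configurations [6, 8]. Dubédat [9] treated unit gaps in general position in the bulk of the square lattice. See [10, §1] for a survey.

Theorem 1 is new already for even sides. Odd sides are the main difficulty, because $\omega$ is then not given by a Pfaffian of bounded size.

There are two checks on the constants. The reference gap used for normalization in [1] has $\omega=1/64$ by Proposition 2 below, and $64C_2=32/\pi$ is Ciucu's constant. Also $C_{-2}/C_2=3$, the factor found by Gilmore [4] in the half-plane.

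I do not evaluate $\kappa_\ell$ for $\ell\ge1$, and I do not treat non-triangular gaps or other domains.

### Method

We compute the fermionic two-point function of the wedge exactly. We then insert the gaps and identify a discrete holomorphic observable, branching around the odd gaps, with an explicit algebraic function. Its local coefficients tell how $\omega$ changes when a gap is resized or moved.

Obtaining logarithmic derivatives from branching observables is an idea from [9] and [11]. The maximum principle in Lemma 4 uses a degenerate case of the T-graphs of [12].

## 2. Fermions and the exact two-point function

A *site* is the midpoint $x=(t,s)$, $s\equiv t \pmod 2$, of a vertical unit edge. Let $x^+$ and $x^-$ be the left- and right-pointing unit triangles on this edge. We say that $v=x^\epsilon$ has type $\epsilon(v)=\epsilon$, and we give it the coordinates of $x$.

Tilings of $D_n$ correspond to families of non-intersecting paths. They start at $(2n+1,s)$ for $s=1,3,\dots,2n-1$, take steps $(t,s)\to(t-1,s\pm1)$, stay in $s\ge1$, and end anywhere in column $0$. A left-pointing gap starts a new path at each site of its vertical side. A right-pointing gap ends a path at each such site. Non-intersection keeps all paths out of the gaps.

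Encode a set of occupied sites in a column by the increasing wedge product of basis vectors $\delta_s$. One step is the exterior power of
$$T\delta_s=\delta_{s-1}+\delta_{s+1},\qquad \delta_0=0.$$
Let $\mathcal F$ be the functional equal to $1$ on every increasing wedge product. Associate with $x^+$ exterior multiplication $\psi_x^+$ by $\delta_s$, and with $x^-$ its adjoint $\psi_x^-$.

For a finite set $B$ of sites, define $[y_1,\dots,y_m]_B$ as follows. Start from the initial state. In each column apply, in this order:

1. the operators $\psi^+$ of the list;
2. the sign $(-1)^{\#\text{ occupied sites of }B\text{ in the column}}$;
3. the operators $\psi^-$ of the list.

At the end apply $\mathcal F$ and divide by $M_f(D_n)$. Multiply by the sign of the permutation that puts the list in operator order. The bracket is antisymmetric in the $y_i$.

The *string* of an odd gap is the set of sites directly below a chosen lattice point of its vertical side. Let $B$ be the sum modulo 2 of the strings. Let $\mathcal L$ list, for every gap, the $|q_j|$ unit triangles of the gap along its vertical side.

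Starting or ending $|q|$ consecutive paths above $m$ other paths produces the sign $(-1)^{qm}$, up to a constant. The string cancels this sign. Hence
$$\frac{M_f(D_n\setminus\bigcup\Delta_j)}{M_f(D_n)}=\bigl|[\mathcal L]_B\bigr|\ \ge\ \bigl|[\mathcal L]_\emptyset\bigr|.\tag{1}$$

Let $K_B$ be the symmetric matrix whose nonzero entries are
$$K_B(x^+,x^-)=(-1)^{\mathbf 1_{x\in B}},\qquad K_B\bigl((t,s)^+,(t+1,s\pm1)^-\bigr)=-1,$$
and put $K=K_\emptyset$. Let $F(v)=[v,y_1,\dots,y_m]_B$, with $F=0$ at $s=0$. We have
$$T\psi_s^+=(\psi^+_{s-1}+\psi^+_{s+1})T,\qquad \psi^-_sT=T(\psi^-_{s-1}+\psi^-_{s+1}).$$
Together with the anticommutation relations, these give, for $t\geq1$,
$$F(y_i)=0,\qquad K_BF(y_i)=\pm[y_1,\dots,\widehat{y_i},\dots,y_m]_B,\qquad K_BF=0\ \text{ elsewhere}.\tag{2}$$
We call the values of $K_BF$ the *sources* of $F$.

The sign operator at $x$ is $2\psi_x^-\psi_x^+-1$. Therefore
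$$[y_1,\dots,y_m]_B=\sum_{B'\subset B}(-1)^{|B\setminus B'|}\,2^{|B'|}\,\bigl[y_1,\dots,y_m,(x^-,x^+)_{x\in B'}\bigr]_\emptyset.\tag{3}$$

For $a=\cos^2\alpha$ with $0\le\alpha<\pi/2$, set
$$f_x(a)=(2\cos\alpha)^t\frac{\sin s\alpha}{\sin\alpha},\qquad g_x(a)=(2\cos\alpha)^{-t}\frac{\sin s\alpha}{\cos\alpha},$$
$$\phi_{x^+}(r)=\frac1\pi\int_0^r\frac{f_x(a)\,da}{\sqrt{r-a}},\qquad \phi_{x^-}(r)=\frac1\pi\int_r^1\frac{g_x(a)\,da}{\sqrt{a-r}},\qquad W_{vy}=\phi_v\phi_y'-\phi_v'\phi_y .$$
By the reflection principle, the number of single paths from $x$ to $x'$ is
$$\mathcal N(x,x')=\mathbf 1_{t\ge t'}\,\frac2\pi\int_0^1f_xg_{x'}\,da.$$

**Proposition 2.** *All brackets converge as $n\to\infty$. In the limit, put $\phi(v)=[v]_\emptyset$ and $G(v,y)=[v,y]_\emptyset$. Then $[y_1,\dots,y_m]_\emptyset$ is the Pfaffian of $(G(y_i,y_j))$, bordered by $(\phi(y_i))$ when $m$ is odd. Moreover $\phi(v)=\phi_v(\frac14)$, and*
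$$G(v,y)=\begin{cases}\int_0^{1/4}W_{vy}\,dr,& v,y\text{ of type }+,\\[2pt] -\int_{1/4}^1W_{vy}\,dr,&v,y\text{ of type }-,\\[2pt] -\mathcal N(x,x')-\int_{1/4}^1W_{vy}\,dr,&v=x^+,\ y=x'^-.\end{cases}$$

*Proof.* **The Pfaffian formula.** Let $[\cdots]^0$ be the unnormalized bracket with $B=\emptyset$, started from the state with no paths. For lists of type $+$, it obeys the stated Pfaffian rule by the formula for the sum of the maximal minors of a matrix [13, §3]. The rule extends to all lists by anticommuting the operators $\psi^-$ to the right.

Put $b_k=(2k-1,1)^+$. The vectors $T^{2j}\delta_1$ are unitriangular in $\delta_1,\delta_3,\dots$, so the list $J=(b_{n+1},\dots,b_{2n})$ creates the initial state. Thus $[\cdots]_\emptyset=[\cdots,J]^0/[J]^0$. Taking a Schur complement gives the Pfaffian rule for even $m$. The odd case follows from $\mathcal F\circ(\psi^+_{(0,2)}+\psi^-_{(0,2)})=\mathcal F$.

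**Two paths from the zig-zag.** The number of paths from $b_k$ to $(0,2r)$ is
$$\frac rk\binom{2k}{k+r}=\binom{2k-1}{k+r-1}-\binom{2k-1}{k+r}.$$
The total over $r$ is $\gamma_k=\frac12\binom{2k}k$. The number ending above $2r$, plus half the number ending at $2r$, is $\frac12\binom{2k}{k+r}$. With $\Sigma=\frac12\sum_{r\geq1}r\binom{2i}{i+r}\binom{2j}{j+r}$, it follows that $[b_i,b_j]^0=(\frac1i-\frac1j)\Sigma$ and $\gamma_i\gamma_j=(\frac1i+\frac1j)\Sigma$. Hence, as in [1, §3],
$$[b_i,b_j]^0=\gamma_i\gamma_jS(i,j).$$

**A finite expansion.** We claim that each $v$ has a finitely supported function $m_v$ on $\frac12\mathbb Z$ such that, for all large $k$,
$$[v,b_k]^0=\gamma_k\sum_\xi m_v(\xi)S(\xi,k),\qquad [v]^0=\sum_\xi m_v(\xi),\qquad \phi_v(r)=\sum_\xi m_v(\xi)r^\xi.\tag{4}$$

For $v=x^+$, expand $T^t\delta_s=\sum_{j\ge1}m_v(j)\gamma_j^{-1}T^{2j-1}\delta_1$. Equivalently, $f_x(a)=\sum_j m_v(j)\gamma_j^{-1}(4a)^{j-1/2}$. The first two identities are then immediate, and the third is a beta integral.

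For $v=x^-$, the ballot formula gives
$$\frac{[v,b_k]^0}{\gamma_k}=\frac{2s\,(2k-t-1)!\,k!^2}{(2k)!\,\bigl(k-\frac{t+s}2\bigr)!\,\bigl(k-\frac{t-s}2\bigr)!}.$$
This is a rational function of $k$ that vanishes at infinity. Its poles are simple and lie in $\frac12\mathbb Z\setminus\{0\}$. Since $1/(k+\xi)=(S(0,k)-S(\xi,k))/(2\xi)$, partial fractions give the first two identities, with $\sum m_v=0$.

The rational function therefore equals $2k\int_0^1r^{k-1}\sum m_v(\xi)r^\xi\,dr$. On the other hand, a beta integral gives
$$2k\int_0^1r^{k-1}\phi_v(r)\,dr=\frac2{\pi\gamma_k}\int_0^1(4a)^{k-1/2}g_x(a)\,da=\frac{[v,b_k]^0}{\gamma_k}.$$
All large moments agree, which proves the third identity.

**The limit.** Schur's identity states that $\operatorname{Pf}(S(\xi_i,\xi_j))=\prod_{i<j}S(\xi_i,\xi_j)$, with a border of ones in odd order. Put $\Pi_n(\xi)=\prod_{k=n+1}^{2n}S(\xi,k)$.

The difference $[v,y]_\emptyset-[v,y]^0$ is bilinear in the rows described by (4). So Schur's identity gives $[v]_\emptyset=\sum m_v(\xi)\Pi_n(\xi)$ and
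$$[v,y]_\emptyset=[v,y]^0+\sum_{\xi,\eta}m_v(\xi)m_y(\eta)\,S(\xi,\eta)\bigl(\Pi_n(\xi)\Pi_n(\eta)-1\bigr).$$
Terms with $\xi+\eta=0$ are defined by continuity.

Now $\Pi_n(\xi)\to4^{-\xi}$ locally uniformly in $\mathbb C$, and
$$S(\xi,\eta)(4^{-\xi-\eta}-1)=-(\eta-\xi)\int_{1/4}^1r^{\xi+\eta-1}dr.$$
Thus $G(v,y)=[v,y]^0-\int_{1/4}^1W_{vy}$. In the three cases, $[v,y]^0$ equals $\int_0^1W_{vy}$, $0$ and $-\mathcal N(x,x')$ respectively. Convergence for general $B$ follows from (3). ∎

From now on, brackets denote their limits. By (1), $\omega$ exists.

## 3. Local analysis

This section takes place on the whole lattice. Functions on triangles are real-valued. Put
$$\chi=e^{-i\pi s/3},\qquad X_0=e^{-2\pi i/3},\qquad \Theta(X)=1+X+X^2,\qquad v_j=(0,2j)^+.$$
The half-turn $x^\pm\mapsto(-x)^\mp$ preserves $K$ and sends $(z,\chi)$ to $(-z,\bar\chi)$. It transfers statements from one type to the other.

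Let $\nu\in\{0,\frac12\}$. Take $B=\emptyset$ if $\nu=0$, and $B=\{(0,s):s\le0\}$ if $\nu=\frac12$. In the second case, solutions of $K_BF=0$ are odd solutions of $KF=0$ on the double cover branched at the lattice point $(0,1)$. Powers of $z$ are cut along the negative imaginary axis. A triangle adjacent to the cut uses the value from its own side.

### Multipoles

Let $w=\Theta^ap$, where $a\in\{-\nu,1-\nu,\dots\}$ and $p$ is a real polynomial. Use the branch of $\Theta^a$ on $|X|\ge1$ that is positive for $X\ge1$. Define a function of type $-$ by
$$P_w(t,s)=\begin{cases}-\dfrac1\pi\displaystyle\int_{-\pi/3}^{\pi/3}(2\cos\alpha)^{-t}e^{is\alpha}w(e^{-2i\alpha})\,d\alpha,&t\ge1,\\[8pt] \dfrac1\pi\displaystyle\int_{\pi/3}^{2\pi/3}(2\cos\alpha)^{-t}e^{is\alpha}w(e^{-2i\alpha})\,d\alpha,&t\le0.\end{cases}$$
Up to signs, $P_1$ is Kenyon's coupling function [14]. Let $w_0=p(0)$. For $j\ge1$, let $w_j$ be the coefficient of $X^j$ in the expansion of $w$ at infinity. Put
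$$\lambda_a=3^{a/2}\,\Gamma(a+1)\,e^{-2\pi ia/3}.$$

**Lemma 3.** *The only sources of $P_w$ are $K_BP_w(v_j)=w_j$ for $j\ge0$. Uniformly in direction,*
$$P_w=-\tfrac1\pi\operatorname{Re}\bigl(\lambda_a\,p(X_0)\,\bar\chi\,z^{-a-1}\bigr)+O(|z|^{-a-2}).$$

*Proof.* Off column $0$, the equation $K_BP_w=0$ holds for the integrand. At $v_j$ with $j\ge1$, the two integrals combine into the $j$th Fourier coefficient of $w$.

For $j\le0$, the second arc carries the extra factor $(-1)^{2\nu}$. This turns $w$ into the boundary value of the branch holomorphic in $|X|<1$, whose value at $0$ is $p(0)$. This gives the remaining sources.

For the asymptotics, let $d$ be the distance from $\alpha$ to the endpoints, and fix a small $\delta>0$. If $|t|\ge\delta|s|$, then $|(2\cos\alpha)^{-t}e^{is\alpha}|\le e^{-c|z|d}$ on the interval of integration. Otherwise the same bound holds on a shallow circular arc with the same endpoints, on the side $s\operatorname{Im}\alpha>0$. So Watson's lemma applies uniformly.

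At $\alpha=\pi/3-y$ the integrand is
$$\bar\chi\,e^{-2zy+O(|z||y|^2)}\,(2\sqrt3\,y)^ae^{-2\pi ia/3}\bigl(p(X_0)+O(y)\bigr),$$
with $\arg y=0$ on the first interval and $\arg y=-\pi$ on the second. In both cases this endpoint contributes $-\frac1{2\pi}\lambda_ap(X_0)\bar\chi z^{-a-1}$. The other endpoint contributes the conjugate. ∎

### Holomorphic approximation

We use the following fact repeatedly.

**(U)** Suppose $A=O(N)$ is holomorphic on a disc of radius $r$, and $\operatorname{Re}(\chi^\epsilon A)=O(\delta)$ at its sites. Then $A=O(\delta+N/r)$ on the concentric disc of radius $r/2$.

Indeed, $A'=O(N/r)$ there, and $\chi$ changes by the non-real factor $X_0$ between vertically adjacent sites.

**Lemma 4.** *Let $F$ have type $\epsilon$, with $|F|\le N$ on $2\rho\le|z|\le4\rho$.*

*(a) If $KF=0$ in $|z|<4\rho$, there is a holomorphic $A=O(N)$ on $|z|\le\rho$ with $F=\operatorname{Re}(\chi^\epsilon A)+O(N/\rho)$ there.*

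*(b) Let $\nu=\frac12$, and suppose $K_BF=0$ in $|z|<4\rho$, except possibly at one triangle with corner $(0,1)$. Then $F=O(N\rho)$ on $|z|\le2\rho$. Moreover, there is $A$ with $z^{1/2}A$ holomorphic on $|z|\le\rho$ such that, on $\rho/8\le|z|\le\rho$,*
$$A=O(N),\qquad F=\operatorname{Re}(\chi^\epsilon A)+O(N\rho^{-1/2}).$$

*Proof.* By symmetry take $\epsilon=-$.

(a) Let $\tau$ be a smooth cutoff that drops from $1$ to $0$ inside the given annulus. Then $\tau F=P_1*K(\tau F)$. The function $K(\tau F)$ is $O(N/\rho)$ and is supported on $O(\rho^2)$ triangles in that annulus. Insert the asymptotics of $P_1$.

(b) *A maximum principle.* Remove the interior of the exceptional triangle. If there is none, remove any $+$ triangle at the branch point. Lift $F$ to an odd function on the double cover of the rest of the disc.

Across the edge between a $+$ triangle $v$ and a $-$ triangle $v'$, send the flow
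$$2\cos(\pi s(v)/3)\,K(v,v')\,F(v').$$
Both $F$ and $2\cos(\pi s/3)$ are annihilated by $K$, so the flow has no divergence. It is odd, so its period around the cover vanishes. It therefore has an odd stream function $H$ on the lattice points. Joining the two lifts of a point by a path in the annulus shows that $H=O(N\rho)$ near $|z|=3\rho$.

On each $-$ triangle the three flows are $\pm F\cdot(2,-1,-1)$ in some order. So the value of $H$ at one corner is the mean of the other two. Explicitly,
$$2H(t,s)=\begin{cases}H(t+1,s+1)+H(t+1,s-1),&s\equiv0\pmod3,\\ H(t,s\pm2)+H(t-1,s\pm1),&s\equiv\pm1\pmod 3.\end{cases}$$
This holds at every lattice point, because no $-$ triangle was removed. From every point, some sequence of these moves leaves the disc. The maximum principle gives $H=O(N\rho)$, and hence $F=O(N\rho)$, on $|z|\le3\rho$.

*A gradient bound.* Let $|z_0|=d\le2\rho$, with $d$ larger than a constant. By (a), on the disc of radius $d/8$ about $z_0$,
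$$\chi F=\tfrac12A+\tfrac12\chi^2\bar A+O(N\rho/d),\qquad A=O(N\rho).$$
Average this against a smooth radial bump supported in that disc. The right side gives $\frac12A(z_0)+O(N\rho/d)$, since $\chi^2$ oscillates.

The function $\chi F$ is a constant-coefficient combination of increments of $H$. So summation by parts bounds the left side by $O(N\rho/d)$. Hence $F=O(N\rho/(1+|z|))$.

*Patching.* Cover $C\le|z|\le\frac54\rho$ by discs of radius comparable to $|z|$, with bounded overlap. On each disc, (a) now gives an approximant with error $O(N\rho|z|^{-2})$. By (U), neighbouring approximants differ by the same amount.

Patch them by a partition of unity on the double cover, and cut off near $|z|=C$. We obtain an odd smooth function $\tilde A$ with
$$\bar\partial\bigl(z^{1/2}\tilde A\bigr)=O\bigl(N\rho\,(1+|z|)^{-5/2}\bigr).$$
The Cauchy transform of this single-valued function over $|z|<\frac98\rho$ is $O(N)$ on $\rho/8\le|z|\le\rho$. Subtracting it from $z^{1/2}\tilde A$ defines $z^{1/2}A$. ∎

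Given $N$ and $R$, write $F\simeq A$ on a set if, on that set, $A=O(N)$ and
$$F=\operatorname{Re}(\chi^\epsilon A)+O(NR^{-1/2}).$$

**Lemma 5.** *Let $\rho\asymp R$, and let $F$ have type $+$ with $K_BF=0$ in $|z|<\rho$. Suppose $F\simeq A=\sum_{a\in\nu+\mathbb Z}A_az^a$ on $\rho/2<|z|<\rho$. Then, for $w=\Theta^ap$,*
$$\sum_{j\ge0}w_jF(v_j)=\operatorname{Re}\bigl(\lambda_a\,p(X_0)\,A_a\bigr)+O(NR^{-a-1/2}).$$

*Proof.* Let $\tau$ be a smooth cutoff that drops from $1$ to $0$ inside the annulus. Let $e_\pm=(1,\pm1)$. By Lemma 3 and the symmetry of $K_B$, the left side equals
$$\sum_x\sum_\pm\bigl(\tau(x+e_\pm)-\tau(x)\bigr)F(x^+)P_w(x+e_\pm).$$

Insert $F\simeq A$ and $P_w=\operatorname{Re}(\bar\chi Q)+O(R^{-a-2})$, where $Q=-\frac1\pi\lambda_ap(X_0)z^{-a-1}$. The total error is $O(NR^{-a-1/2})$. The terms containing $\chi^{\pm2}$ sum to $O(NR^{-a-1})$.

For the other terms, note that each site has area $\sqrt3/2$ and that
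$$\sum_\pm e^{\pm i\pi/3}\bigl(e^{\pm i\pi/6}\partial\tau+e^{\mp i\pi/6}\bar\partial\tau\bigr)=\sqrt3\,\bar\partial\tau.$$
Up to $O(NR^{-a-1})$, they sum to $\operatorname{Re}\iint AQ\,\bar\partial\tau=-\pi\operatorname{Re}\,[z^{-1}](AQ)$. This is the claimed main term. ∎

## 4. Asymptotics of the two-point function

For $v$ of type $\epsilon$ at position $z$, put
$$\xi_v=\epsilon z,\qquad u_v=i\epsilon\,c_\epsilon\,\chi^\epsilon z^{-1/2},\qquad c_\epsilon=\frac{3^{-\epsilon/4}}{2\sqrt\pi}.$$

**Proposition 6.** *Let $v,y$ have positions $z,z'$ in $R\mathcal Q$, where $\mathcal Q$ is a compact subset of the open right half-plane. If their types differ, assume $|z-z'|,|z-\bar z'|\ge cR$. Then*
$$\phi(v)=2\operatorname{Re}u_v+O(R^{-3/2}),\qquad G(v,y)=2\operatorname{Re}\bigl(u_vZ_y(\xi_v)\bigr)+O(R^{-2}),$$
*where $Z_y(\xi)=u_yS(\xi,\xi_y)+\bar u_yS(\xi,\bar\xi_y)$.*

*Proof.* Let $v=x^\epsilon$ and $\theta=4/\sqrt3$. Extend $f_x$ by zero to $a\le0$, and $g_x$ by zero to $a\ge1$. Both extensions are continuous.

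Expand at $\alpha=\pi/3$. For $p\ge0$, the function $f_x(\frac14-p)$ (if $\epsilon=+$) or $g_x(\frac14+p)$ (if $\epsilon=-$) equals
$$2\operatorname{Re}\bigl(u_v\sqrt{\pi\theta z}\,e^{-\theta pz}\bigr)+O(R^{-1}e^{-c'Rp}).\tag{5}$$
This may be differentiated once, at the cost of a factor $R$ in the error. The only exception is an inverse square root singularity of $g_x'$ at $a=1$. It has an exponentially small coefficient, and its contribution to $\phi_v'$ is exponentially small.

Consequently
$$\phi_v(\tfrac14-\epsilon p)=2\operatorname{Re}(u_ve^{-\theta pz})+O(R^{-3/2}e^{-c'Rp}),$$
and this too may be differentiated once. Since
$$\int_0^\infty\theta(z'-z)e^{-\theta p(z+z')}dp=S(z,z')=S(-z,-z'),$$
Proposition 2 gives the claims for $\phi$ and for equal types.

Now let $v=x^+$ and $y=x'^-$. Put
$$D(r)=\frac1{\pi^2}\iint_{p,p'>0}f_x(r-p)\,g_{x'}(r+p')\,\frac{p-p'}{(p+p')\sqrt{pp'}}\,dp\,dp'.$$
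Then $D(1)=0$. Integration along rays from the origin gives
$$W_{vy}-D'=\frac2{\pi^2}\iint\frac{(p\partial_p+p'\partial_{p'})\bigl[f_x(r-p)g_{x'}(r+p')\bigr]}{(p+p')\sqrt{pp'}}\,dp\,dp'=-\frac2\pi f_x(r)g_{x'}(r).$$
With $\bar x=(t,-s)$, Proposition 2 becomes
$$G(v,y)=D(\tfrac14)+\frac2\pi\int_{1/4}^1f_xg_{x'}\,da-\mathcal N(x,x')=D(\tfrac14)-P_1(x'-x)+P_1(x'-\bar x).$$

Insert (5) and use
$$\frac{\sqrt{zz'}}\pi\iint e^{-pz-p'z'}\frac{p-p'}{(p+p')\sqrt{pp'}}\,dp\,dp'=S(z,-z')+\frac{2\sqrt{zz'}}{z-z'}.$$
This identity follows by integrating along rays and applying $\int_0^1\frac{db}{\sqrt{b(1-b)}\,(bz+(1-b)z')}=\frac\pi{\sqrt{zz'}}$.

Since $2c_+c_-=1/(2\pi)$, the second summand and its conjugate versions cancel the leading terms of the two $P_1$'s given by Lemma 3. The first summand gives the claim. ∎

## 5. The observable

Fix the charges and $\mathcal C$, and let $R$ be large. All implied constants depend only on the charges and $\mathcal C$.

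**Local coordinates.** For gap $j$, translate the lattice, after a half-turn if $q_j<0$, so that its triangles in $\mathcal L$ become $v_0,\dots,v_{|q_j|-1}$. End its string at the local point $(0,1)$. We may take $z_j$ to be the position of its $v_0$, since bounded shifts change $E$ by a factor $1+O(1/R)$.

Put $\zeta_j=\operatorname{sgn}(q_j)z_j$. A triangle of local type $\pm$ at local position $z$ has $\xi_v=\pm(\zeta_j+z)$.

Let $\mathcal L'$ be $\mathcal L$ without the triangle $v_0$ of gap 1. Our observable is
$$F(v)=[v,\mathcal L']_B.$$
Extend $F$ to be odd in $s$, and reflect the gaps and strings. Equations (2) then hold across the real axis. Each string now joins $z_j$ to $\bar z_j$.

Changing the sign of $F$ on one side of a vertical line removes a string locally, or reverses its direction. So near each gap we are in the setting of Section 3, with $2\nu\equiv q_j \pmod 2$.

Choose rectangles $\mathcal Q_0\Subset\mathcal Q_1\Subset\mathcal Q_2\Subset\{\operatorname{Re}z>0\}$, symmetric about the real axis, and choose $\rho\asymp R$. Do this so that the discs of radius $5\rho$ about all $z_j,\bar z_j$ are disjoint and lie in $R\mathcal Q_0$. Let $\mathcal A$ be $R\mathcal Q_2$ minus the discs of radius $\rho/4$ about these points. Set
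$$N=\max_{\mathcal A}|F|.$$

Define
$$\Phi(\xi)=\prod_j\bigl(S(\xi,\zeta_j)S(\xi,\bar\zeta_j)\bigr)^{|q_j|/2},\qquad\Phi(0)=1,$$
with cuts along $\pm[\bar z_j,z_j]$ for the odd gaps. Then $\Phi(-\xi)=1/\Phi(\xi)$. Following the imaginary axis shows that $\Phi(\infty)=(-1)^{\sum q_j}$.

Say that a holomorphic function $Y$ *represents* $F$ on a set if, for $\xi_v$ in that set,
$$Y=O(NR^{1/2}),\qquad F(v)=2\operatorname{Re}\bigl(u_v\Phi(\xi_v)Y(\xi_v)\bigr)+O(NR^{-1/2}).$$
Near gap $j$, let $F^\pm$ be the parts of $F$ of local type $\pm$, and let $\epsilon=\operatorname{sgn}q_j$. Representation there means $F^+\simeq A$ and $F^-\simeq A^*$, where
$$A(z)=\frac{2\sigma c_\epsilon\,(\Phi Y)(\zeta_j+z)}{(\zeta_j+z)^{1/2}},\qquad A^*(z)=\frac{2\sigma^*c_{-\epsilon}\,(\Phi Y)(-\zeta_j-z)}{(\zeta_j+z)^{1/2}}.\tag{6}$$
Here $\sigma,\sigma^*$ are constants of modulus one. If $\epsilon=+$, then $\sigma=\pm i\chi_j$, where $\chi_j$ is the value of the global $\chi$ at $z_j$.

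**Proposition 7.** *Write $\zeta=\zeta_1$. There is $\eta\in\mathbb C$ with $|\eta|\asymp NR^{1/2}$ such that*
$$Y(\xi)=\eta\,\frac{\xi+\zeta}{\xi-\zeta}+\bar\eta\,\frac{\xi+\bar\zeta}{\xi-\bar\zeta}$$
*represents $F$ on $\mathcal A\cup-\mathcal A$.*

*Proof.* We construct local representatives on a cover of the Riemann sphere and glue them.

**Step 1: outside $\pm R\mathcal Q_1$.** Use (3), and expand each Pfaffian along the row of $v$. This gives
$$F(v)=\sum_yd_yG(v,y)+d_*\phi(v),$$
with real coefficients and with $y$ on the gaps and strings. If $\sum q_j$ is even, then $d_*=0$. If it is odd, then $\sum d_y\phi(y)=0$, because replacing the row of $v$ by the border row gives a vanishing Pfaffian.

The anticommutation relations give $KG(\cdot,y)=\epsilon(y)\mathbf 1_y$ and $K\phi=0$. Thus $d_y=\epsilon(y)KF(y)$.

Take a cutoff $\tau$, smooth at scale $R$, equal to $1$ on $R\mathcal Q_0$ and supported well inside $R\mathcal Q_1$. Put
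$$d_y'=\epsilon(y)K\bigl((1-\tau)F\bigr)(y).$$
These coefficients are $O(N/R)$ and are supported where $\tau$ varies. So $\sum|d_y'|=O(NR)$.

If $KV=0$ on the support of $\tau$, the symmetry of $K$ gives $\sum d_yV(y)=\sum d_y'V(y)$, with sums over $s\ge1$. Apply this to $V=\phi$, and to $V=G(v,\cdot)$ for $v$ outside the support of $\tau$. We may thus replace $d_y$ by $d_y'$ in the formulas above.

Evaluating at a point of $R(\mathcal Q_2\setminus\mathcal Q_1)$ where $|\phi|\asymp R^{-1/2}$ gives $d_*=O(NR^{1/2})$. By Proposition 6,
$$Y_\infty=\frac{d_*+\sum d_y'Z_y}{\Phi}$$
represents $F$ on $\pm R(\mathcal Q_2\setminus\mathcal Q_1)$. It is holomorphic outside $\pm R\mathcal Q_1$, including at $\infty$.

Since $Z_y(0)=-Z_y(\infty)=\phi(y)+O(R^{-3/2})$, both parities of $\sum q_j$ give
$$Y_\infty(0)+Y_\infty(\infty)=O(NR^{-1/2}).\tag{7}$$

**Step 2: near $\zeta_j$.** Put $q=|q_j|$ and $h=q/2$. The function $F^+$ has no sources near the gap. By Lemma 4, $F^+\simeq\sum_{a\ge-\nu}A_az^a$ on $\rho/8\le|z|\le\rho$.

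If $j\ne1$, then $F$ vanishes at $v_0,\dots,v_{q-1}$. Apply Lemma 5 to $w=\Theta^a$ and $w=X\Theta^a$, for $a\le h-1$. The left sides vanish, so $A_a=O(NR^{-a-1/2})$. We may delete these terms from $A$.

If $j=1$, then $F$ vanishes at $v_1,\dots,v_{q-1}$. Using $w=X\Theta^a$ and $w=X^2\Theta^a$, we may delete the terms with $a\le h-2$.

The function $\Phi$ vanishes to order $h$ at $\zeta_j$. So (6) defines a representative on the annulus that extends to the whole disc. It is holomorphic there, except for at most a simple pole at $\zeta_1$.

**Step 3: near $-\zeta_j$.** The sources of $F^-$ lie among $v_0,\dots,v_{q-1}$. By triangularity there is a real combination
$$w=\sum_{a=\nu,\,\nu+1,\dots,\,h-1}(\alpha_a+\beta_aX)\Theta^a$$
such that $F_{\rm reg}=F^--P_w$ has no sources, except possibly at $v_0$ when $\nu=\frac12$. For $q=1$ the sum is empty.

Let $M=\max_a(|\alpha_a|+|\beta_a|)R^{-a-1}$. Apply Lemma 3 to $P_w$ and Lemma 4 to $F_{\rm reg}$. With $N+M$ in place of $N$, we get
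$$F^-\simeq A^*=-\frac1\pi\sum_a\lambda_a(\alpha_a+\beta_aX_0)z^{-a-1}+z^{-\nu}\cdot(\text{holomorphic}).\tag{8}$$
By (U), $A^*=O(N+MR^{-1/2})$ on $|z|=\rho/2$. Cauchy's coefficient estimate gives $M=O(N+MR^{-1/2})$, so $M=O(N)$.

The function $\Phi$ has a singularity of order $h$ at $-\zeta_j$. So (6) defines a representative that is holomorphic on the whole disc.

**Step 4: gluing.** Reflection gives representatives near $\pm\bar\zeta_j$. Cover the rest of the sphere by boundedly many discs of radius $\asymp R$ well inside $\pm\mathcal A$, and use Lemma 4(a) on each. These representatives are holomorphic across the cuts, because $F$ and $\Phi$ change sign together.

Shrink the cover slightly, so that all overlaps lie well inside $\pm\mathcal A$. By (U), the representatives differ by $O(N)$ on overlaps. A partition of unity combines them into a function whose $\bar\partial$-derivative, away from the poles, is $O(N/R)$ and is supported in a set of diameter $O(R)$.

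Subtract the Cauchy transform of this derivative, which is $O(N)$. The result is a rational function $Y$ representing $F$ on $\pm\mathcal A$, with at most simple poles at $\zeta,\bar\zeta$.

Since $F$ is odd in $s$, we may average $Y(\xi)$ with $\overline{Y(\bar\xi)}$. Then $Y$ has the stated form plus the constant $\frac12(Y(0)+Y(\infty))$. By (7) this constant is $O(N)$, so it can be dropped.

Finally, $Y=O(NR^{1/2})$ bounds $|\eta|$ from above. The definition of $N$ gives $N\le C|\eta|R^{-1/2}+CNR^{-1/2}$, which bounds it from below. ∎

## 6. Proof of Theorem 1

Work at gap 1, and put $q=|q_1|$, $h=q/2$, $\epsilon=\operatorname{sgn}q_1$. Let $A,A^*$ be given by (6) with the function $Y$ of Proposition 7. With $\Phi_1(\xi)=\Phi(\xi)/(\xi-\zeta)^h$, their leading coefficients satisfy
$$|A_{h-1}|=\frac{2c_\epsilon|\eta|}{|\zeta|^{1/2}}\,|2\zeta\,\Phi_1(\zeta)|\asymp NR^{1-h},\qquad
|A^*_{-h}|=\frac{2c_{-\epsilon}|\eta|}{|\zeta|^{1/2}}\,\frac{|S(\zeta,\bar\zeta)|}{|\Phi_1(\zeta)|}\asymp NR^h.\tag{9}$$

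Lemma 5 with $w=X\Theta^{h-1}$ shows that, for some real $\mu$,
$$X_0\lambda_{h-1}A_{h-1}=i\mu\bigl(1+O(R^{-1/2})\bigr).\tag{10}$$
With $w=\Theta^{h-1}$, it then gives $F(v_0)=-\frac{\sqrt3}2\mu\,(1+O(R^{-1/2}))$. Since $\omega=|F(v_0)|$,
$$\omega=\tfrac{\sqrt3}2\,|\lambda_{h-1}A_{h-1}|\,\bigl(1+O(R^{-1/2})\bigr).\tag{11}$$
In particular, $\omega>0$ exactly when $N>0$.

### Changing a charge

Let $\omega'$ and $E'$ refer to the configuration in which $q_1$ is replaced by $q_1'=q_1-2\epsilon$. For $q\ge2$, the new gap has the triangles $v_1,\dots,v_{q-2}$ along its vertical side, so it is absent if $q=2$. For $q=1$, it is the triangle $(0,2)^-$ in local coordinates. We claim that
$$\frac{\omega}{C_{q_1}E}=\frac{\omega'}{C_{q_1'}E'}\bigl(1+O(R^{-1/2})\bigr).\tag{12}$$
From (9) and the definitions of $\Phi$ and $E$,
$$|A_{h-1}|=3^{-\epsilon/2}\,\frac E{E'}\,|A^*_{-h}|\,\bigl(1+O(R^{-1})\bigr).\tag{13}$$

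Suppose $q\ge2$. By (1) and (2), the source of $F^-$ at $v_{q-1}$ is $\pm\omega'$. In the notation of Step 3, this says $|\beta_{h-1}|=\omega'$.

The source of $F^-$ at $v_0$ is zero, so $\sum\alpha_a=-K_BF_{\rm reg}(v_0)$. The right side vanishes for even $q$. For odd $q\ge3$, it is $O(NR)$ by Lemma 4(b). Since $\alpha_a=O(NR^{a+1})$, both cases give $\alpha_{h-1}=O(NR^{h-1/2})$.

By (8) and (U),
$$\omega'=\pi\,|A^*_{-h}/\lambda_{h-1}|\,\bigl(1+O(R^{-1/2})\bigr).$$
Together with (11) and (13) this proves (12), because
$$\frac{\sqrt3}{2\pi}|\lambda_{h-1}|^2\,3^{-\epsilon/2}=\frac{3^{h-1/2-\epsilon/2}\,\Gamma(h)^2}{2\pi}=\frac{C_{q_1}}{C_{q_1'}}.$$

Suppose $q=1$. Then $F^-$ has no sources near the gap, and $\omega'=|F((0,2)^-)|$. After a half-turn about $(0,1)$, the derivation of (11) applies to $F^-$. It gives
$$\omega'=\tfrac{\sqrt3}2|\lambda_{-1/2}A^*_{-1/2}|\,\bigl(1+O(R^{-1/2})\bigr).$$
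Since $C_\epsilon/C_{-\epsilon}=3^{-\epsilon/2}$, (12) follows again.

Any gap can play the role of gap 1. Repeated use of (12) removes all even gaps and turns every odd charge into $+1$. With no gaps, $\omega=E=1$. This proves the theorem for $\ell=0$.

When $\ell=0$, Lemma 4(b) is never used. It is the only source of relative errors larger than $1/R$, so the whole argument then holds with relative error $O(1/R)$.

### Moving unit gaps

It remains to treat $q_1=\dots=q_k=1$, with $k=\ell\geq1$.

**One step.** Assume $N>0$, and put $b=A_{1/2}/A_{-1/2}=O(1/R)$. Apply Lemma 5 with $w=\Theta^{1/2}$. Since $\lambda_{1/2}=\frac{\sqrt3}2X_0\lambda_{-1/2}$, equation (10) gives
$$F(v_0)+F(v_1)=\tfrac{\sqrt3}2\,\mu\,\bigl(\operatorname{Re}(ib)+O(R^{-3/2})\bigr).$$
Hence
$$|F(v_1)/F(v_0)|=1+\operatorname{Re}(ib)+O(R^{-3/2}).\tag{14}$$

The three $+$ triangles at the branch point are $v_0$, $v_1$ and $(-1,1)^+$. At each of them, $|F|$ is the correlation with gap 1 placed there. For the first two this is (1).

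For the third, no path may arrive at the site $(-1,1)$. So the paths crossing the string in local column $0$ are those passing below $(-1,1)$ in column $-1$, apart from a fixed number started by other gaps. The string therefore still cancels the sign.

Now rotate by $120^\circ$ about the branch point. The equation for $(-1)^tF^+$ says that its three values around each $-$ triangle sum to zero on the double cover, so it is invariant. The character $(-1)^t\chi=e^{2\pi is/3}$ changes only by a constant factor.

Thus (14) also holds for the other two pairs of these triangles, with $i$ replaced by the displacement $e=ie^{\pm2\pi i/3}$. Likewise, by (11) and its rotations, the three correlations are either all positive or all zero.

From (6) and Proposition 7,
$$b=\frac{\Phi_1'(z_1)}{\Phi_1(z_1)}+\frac{\bar\eta}{\eta}\,\frac{z_1+\bar z_1}{2z_1(z_1-\bar z_1)}.$$
Direct differentiation shows that the first term is $2\partial_{z_1}\log E$. Equation (10), with $\sigma=\pm i\chi_1$, determines the phase in the second term:
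$$\frac{\bar\eta}\eta=X_0\,\chi_1^2\,\frac{z_1\Phi_1(z_1)^2}{|z_1\Phi_1(z_1)^2|}+O(R^{-1/2}).$$

Put $\Lambda=\log(\omega/E)$. A step of gap 1 in any of the three directions $e$ therefore changes $\Lambda$ by
$$\operatorname{Re}\bigl(e\,\chi_1^2\,\Psi(z_1,\dots,z_k)\bigr)+O(R^{-3/2}),$$
where $\Psi$ is smooth and homogeneous of degree $-1$. Each such step multiplies $\chi_1^2$ by a primitive cube root of unity. Consequently, for any gap:

- one step changes $\Lambda$ by $O(R^{-1})$;
- three consecutive equal steps change $\Lambda$ by $O(R^{-3/2})$.

**Positivity.** By (1), $\omega\ge|[y_1,\dots,y_k]_\emptyset|$, where the $y_j$ are the unit gaps. By Propositions 2 and 6 and Schur's identity, this bracket is, up to $O(R^{-k/2-1})$, the sum of
$$\prod_ju_{y_j}\prod_{i<j}S(z_i,z_j)$$
and the $2^k-1$ terms obtained by conjugating some of the pairs $(u_{y_j},z_j)$.

Multiply by $\prod\bar\chi_j$ and average over vertical shifts of each gap by $0$, $1$ or $2$ units. To leading order only the displayed term survives, and its modulus is $\asymp R^{-k/2}$. So one of these $3^k$ configurations has $\omega>0$. Positivity passes between neighbouring configurations, so $\omega>0$ throughout $R\mathcal C$ for large $R$.

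**Summation.** The space of $k$-tuples of distinct points in the open quadrant is connected. So there is a compact subset $\mathcal C'$ of it with the following property. Any two lattice configurations in $\bigcup_{1\le\lambda\le2}\lambda R\mathcal C$ are joined inside $R\mathcal C'$ by $O(R)$ triple steps and $O(1)$ single steps.

The estimates above, applied to $\mathcal C'$, show that their values of $\Lambda$ differ by $O(R^{-1/2})$. Summing over the scales $R,2R,4R,\dots$ shows that $\Lambda$ converges to a finite constant $\Lambda_\ell$, with error $O(R^{-1/2})$ on $R\mathcal C$. The constant does not depend on $\mathcal C$, since any two compact sets lie in a third.

Set $\kappa_\ell=e^{\Lambda_\ell}C_1^{-\ell}$. Together with (12), this proves Theorem 1. ∎
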